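\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A short classification of simple bounded weight modules]
{A short proof of the classification of simple bounded weight modules of
$\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Grantcharov and Penkov which
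lists the simple bounded weight modules of $\fsl(\infty)$, $\fo(\infty)$,
$\fsp(\infty)$ together with their annihilators. The proof uses no
classification of infinite-dimensional modules in finite rank and no
classification of primitive ideals.
\end{abstract}

\maketitle

\section{Introduction}

A weight module is bounded if the dimensions of its weight spaces have a common
finite upper bound. The simple bounded modules of finite-dimensional simple Lie
algebras are known through the work of Fernando \cite{Fe}, Benkart, Britten and
Lemire \cite{BBL}, and Mathieu \cite{M}. Those of the finitary Lie algebras
$\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ were classified by Grantcharov
and Penkov \cite{GP}, who also found their annihilators. The list consists of
certain tensor modules, the semi-infinite exterior powers, the spinor modules,
and the modules which come from the Weyl algebra.

The proof in \cite{GP} relies on the full theory in finite rank. It uses
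Mathieu's classification and coherent families, a study of extensions which
yields local simplicity, a lower bound for the multiplicities of
infinite-dimensional highest weight modules, and the classification of
multiplicity-free modules from \cite{BBL}. For the annihilators it also uses the
classification of primitive ideals from \cite{PP}. The closest later work known
to us is the paper \cite{GPS} of Grantcharov, Penkov and Serganova on Lie
superalgebras. It organizes the problem around the kernels of homomorphisms to
Weyl and Clifford algebras, and it estimates multiplicities of
finite-dimensional modules by means of Cartan products. We adopt both ideas. Its
estimate for infinite-dimensional modules, \cite[Lemma 1.6]{GPS}, still rests on
\cite{GP} and on Mathieu's degree formula.

In this paper all of that theory is replaced by one observation. Suppose that
the weight spaces of a $\fgl(\infty)$-module have dimension at most $d$, and
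that the matrix units $E_{aj}$ act invertibly for $d^2+1$ values of $j$. The
operators $E_{ij}E_{aj}^{-1}$ have a weight which does not depend on $j$, so
they are linearly dependent on each weight space. A single commutator then shows
that they are equal, that is, the $2\times2$ minors annihilate the module. For
$\fo(\infty)$ this leads to a contradiction. For $\fsl(\infty)$ and
$\fsp(\infty)$ it allows us to construct an action of the Weyl algebra from a
Heisenberg subalgebra, a device which goes back to Joseph \cite{J}. The only
outside results that we use are textbook facts on finite-dimensional
representations, Witt's extension theorem, and Ore localization.

The paper is arranged as follows. Section 2 contains an estimate for
finite-dimensional modules, and Section 3 fixes notation in infinite rank. The
vanishing of the minors is proved in Section 4. Sections 5 and 6 treat the
integrable and the nonintegrable modules respectively; the complete
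classification is Theorem \ref{thm-main}. The annihilators are found in
Section 7.

\section{Background on finite-dimensional modules of $\fsl(n)$, $\fo(2n+1)$,
$\fo(2n)$, $\fsp(2n)$}

\subsection{Notation}
We work over $\C$. Let $\fg_n$ be one of $\fsl(n)$, $\fo(2n+1)$, $\fo(2n)$,
$\fsp(2n)$. We write $\fh_n$, $W_n$, $Q_n$, $V_n$, $U_n$ for its diagonal Cartan
subalgebra, Weyl group, root lattice, natural module and enveloping algebra.
Weights are written as $\lambda=\sum\lambda_i\varepsilon_i
=(\lambda_1,\dots,\lambda_n)$, modulo constant tuples in the case of $\fsl(n)$.

A \emph{weight module} $M$ is the direct sum of its weight spaces $M^\lambda$.
Its \emph{support} $\Supp M$ is its set of weights, and its \emph{degree} is
$\deg M=\sup_\lambda\dim M^\lambda$. We call $M$ \emph{bounded} if
$\deg M<\infty$, and \emph{multiplicity free} if $\deg M=1$.

A vector of a simple finite-dimensional module is \emph{extreme} if it is a
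highest weight vector for some Borel subalgebra containing $\fh_n$.
Equivalently, it is a nonzero weight vector whose weight is $W_n$-conjugate to
the highest weight. For an integral weight $\lambda$, not necessarily dominant,
$L_n(\lambda)$ denotes the simple finite-dimensional module which has an extreme
vector of weight $\lambda$.

\subsection{Modules of small degree}
The next lemma is \cite[Lemma 1.3]{GPS}.

\begin{lem}\label{lem-cartan}
If $\lambda,\lambda'$ are dominant integral, then
$\deg L_n(\lambda+\lambda')\geq\deg L_n(\lambda)$.
\end{lem}

\begin{proof}
Let $G$ be the simply connected group of $\fg_n$ and $N$ a maximal unipotent
subgroup. The integral domain $\C[G]^N\simeq\bigoplus_\lambda L_n(\lambda)$ is
graded by the dominant integral weights. Multiplication by a nonzero weight
vector of $L_n(\lambda')$ therefore embeds each weight space of $L_n(\lambda)$
into a weight space of $L_n(\lambda+\lambda')$.
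\end{proof}

Estimates of the following kind appear in \cite[Section 4]{GP} and
\cite[Section 1]{GPS}, and for positive characteristic in \cite{BOS}.

\begin{prop}\label{prop-fd}
Let $n\geq(d+1)(d+2)$, and let $L$ be a simple finite-dimensional
$\fg_n$-module with $\deg L\leq d$.
\begin{itemize}
\item[(i)] If $\fg_n=\fsl(n)$, then $L$ or $L^*$ is an exterior power of $V_n$,
a symmetric power of $V_n$, or $L_n(\kappa)$ for a partition $\kappa$ with at
most $d$ rows and at most $d$ columns.
\item[(ii)] In the other cases $L$ is $\C$, $V_n$, or a spinor module of an
orthogonal algebra.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $n>p_1\geq\dots\geq p_r\geq1$ be the column lengths of the Young diagram
of $L$. If $r\leq1$, then $L$ is an exterior power, so let $r\geq2$. The column
lengths for $L^*$ are the numbers $n-p_i$, hence we may assume that
$p_1+p_r\leq n$.

Suppose that a diagram $\kappa$ is formed by some of these columns and has
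$k\leq n$ boxes. The multiplicity of $\varepsilon_1+\dots+\varepsilon_k$ in
$L_n(\kappa)$ is the number $f^\kappa$ of standard tableaux of shape $\kappa$,
so $f^\kappa\leq d$ by Lemma \ref{lem-cartan}. Note also that $f^\kappa$ does
not decrease when boxes are added to $\kappa$.

Take first the columns $p_1$ and $p_r$. They contain the hook $(2,1^{p_1-1})$,
which has $p_1$ standard tableaux. Thus $p_1\leq d$. If $p_1=1$, then $L$ is a
symmetric power. If $p_1\geq2$ and $r>d$, then the first $d+1$ columns have at
most $d(d+1)\leq n$ boxes and contain the hook $(d+1,1)$, which has $d+1$
standard tableaux. This is impossible, so $p_1\geq2$ implies $r\leq d$.

(ii) Let $\lambda$ be the highest weight, so that
$\lambda_1\geq\dots\geq\lambda_{n-1}\geq|\lambda_n|$. If $\lambda_1\leq\frac12$,
then $L$ is trivial or a spinor module. Let $\lambda_1\geq1$. If $\lambda_2=0$,
then $\lambda=\varepsilon_1$ by Lemma \ref{lem-cartan}, because the zero weight
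space of $L_n(2\varepsilon_1)$ has dimension at least $n-1>d$.

Suppose that $\lambda_2>0$. Then $\lambda_1+\lambda_2\geq2$. For a suitable last
sign, the weight
$$\lambda'=(\lambda_1,-\lambda_2,\lambda_3,-\lambda_4,\dots,\pm\lambda_n)$$
lies in $W_n\lambda$. A vector of this weight generates a simple
$\fsl(n)$-module of degree at most $d$, and is extreme in it. The largest and
the smallest coordinates of $\lambda'$ are $\lambda_1>0$ and $-\lambda_2<0$.
They differ by at least $2$, so by (i) one of them occurs at least $n-d$ times.
But each sign occurs in $\lambda'$ at most $\frac n2+1<n-d$ times, a
contradiction.
\end{proof}

\section{The Lie algebras $\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ and
$\fgl(\infty)$}

Fix one of the four series $\fg_n$ with its standard embeddings. Let
$\fg$, $\fh$, $W$, $Q$, $V$, $U$ be the unions of $\fg_n$, $\fh_n$, $W_n$,
$Q_n$, $V_n$, $U_n$. As in \cite{GP}, the two orthogonal series give the same
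Lie algebra $\fo(\infty)$ with two different Cartan subalgebras, and we treat
both. Weights are now infinite sequences, modulo constant sequences for
$\fsl(\infty)$. Elements of $Q$ are regarded as finitely supported integer
sequences. The terminology for weight modules is the same as before. We write
$U=\bigoplus_{\beta\in Q}U^\beta$ for the decomposition under $\ad\fh$. A module
$M$ is \emph{integrable} if $\dim U_nm<\infty$ for all $m\in M$ and all $n$.

The Lie algebra $\fgl(\infty)\supset\fsl(\infty)$ has the basis of matrix units
$E_{ij}$, $i,j\in\Z_{>0}$, and the automorphism $\tau:E_{ij}\mapsto-E_{ji}$.

For $\fg=\fo(\infty),\fsp(\infty)$, let $(\,,)$ be the invariant form on $V$.
Choose $v_{\pm i}\in V$ of weight $\pm\varepsilon_i$ with $(v_{-i},v_i)=1$. The
Lie algebra $\fg$ is spanned by the operators
$$e(u,v):w\mapsto(v,w)u\mp(u,w)v,\qquad u,v\in V,$$
where the upper sign refers to $\fo(\infty)$. The elements
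$E_{ij}=e(v_i,v_{-j})$ span a copy of $\fgl(\infty)$ in $\fg$ which contains
$\fh$.

We will use three elementary remarks.
\begin{itemize}
\item[(A)] A nonzero element of $Q_n$ has nonzero restriction to $\fh_n$. Hence,
for a weight $\fg$-module $M$, each $\fh_n$-weight space of $U_nM^\lambda$ lies
in a single $\fh$-weight space of $M$.
\item[(B)] Let $m$ and $m'$ generate the $\fg$-modules $M$ and $M'$. If for
infinitely many $n$ there is an isomorphism $U_nm\to U_nm'$ sending $m$ to $m'$,
then $M\simeq M'$. Indeed, $m$ and $m'$ have the same annihilator in $U$.
\item[(C)] A two-sided ideal of $U(\fgl(\infty))$, $U(\fo(\infty))$ or
$U(\fsp(\infty))$ is stable under the group $G_n=GL(n)$, $SO(V_n)$ or $Sp(V_n)$
respectively, since $G_n$ is connected and the ideal is stable under its Lie
algebra. In particular, the ideal is stable under finite permutations of the
indices $i\in\Z_{>0}$.
\end{itemize}

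\section{Quadratic relations in bounded $\fsl(\infty)$-, $\fo(\infty)$-,
$\fsp(\infty)$-modules}

We begin with a standard dichotomy, cf.\ \cite{Fe}.

\begin{lem}\label{lem-dich}
Let $M$ be a simple bounded $\fg$-module. Every root vector acts on $M$ either
injectively or locally nilpotently. If $M$ is not integrable, then a root vector
of some root $\pm\varepsilon_a\pm\varepsilon_b$, $a\neq b$, acts injectively.
\end{lem}

\begin{proof}
A root vector is locally $\ad$-nilpotent on $U$, so the vectors killed by its
powers form a submodule. This gives the first claim. If all root vectors are
locally nilpotent, then $M$ is integrable by the Poincar\'e--Birkhoff--Witt
theorem.

It remains to exclude the following situation for
$\fg=\fo(\infty),\fsp(\infty)$: all roots $\pm\varepsilon_i\pm\varepsilon_j$,
$i\ne j$, act locally nilpotently, but a root $\delta$ or $2\delta$ with
$\delta=\pm\varepsilon_a$ acts injectively. Let $\lambda\in\Supp M$ and
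$b\neq a$. Then $\lambda+2r\delta\in\Supp M$ for all integers $r\geq0$. The two
$\fsl(2)$-subalgebras with roots $\delta\pm\varepsilon_b$ act locally finitely.
Descending from $\lambda+2r\delta$ along the root $\delta-\varepsilon_b$, we get
$\lambda+r(\delta+\varepsilon_b)\in\Supp M$ for all large $r$. However, the
semisimple $\fsl(2)$-module
$\bigoplus_{r\in\Z}M^{\lambda+r(\delta+\varepsilon_b)}$ is finite dimensional,
because each of its simple summands meets the finite-dimensional weight space on
which the coroot acts by $0$ or $1$. This is a contradiction.
\end{proof}

The next proposition is the key step of the paper. We use the following form of
Ore localization \cite[Lemma 4.2]{M}: in an associative algebra, the
multiplicative set generated by finitely many commuting, locally $\ad$-nilpotent
elements satisfies the Ore conditions.

\begin{prop}\label{prop-minors}
Let $M\neq0$ be a bounded $\fgl(\infty)$-module on which every $E_{ij}$,
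$i\neq j$, is injective or locally nilpotent. Assume that some $E_{ab}$,
$a\neq b$, is injective. Then, as operators on $M$,
\begin{equation}\label{eq-minors}
E_{ij}E_{kl}=E_{kj}E_{il}\qquad\text{whenever }\{i,k\}\cap\{j,l\}=\emptyset .
\end{equation}
\end{prop}

\begin{proof}
For each $c\neq a,b$, one of $E_{ac}$, $E_{cb}$ is injective. Otherwise we could
choose $m\neq0$ and $r$ with $E_{ac}m=E_{cb}^rm=0$, and then
$0=E_{ac}^rE_{cb}^rm=r!\,E_{ab}^rm$. Put $d=\deg M$. The relations
\eqref{eq-minors} are preserved by $\tau$. After twisting by $\tau$ and renaming
indices if necessary, we may therefore assume that $f_j:=E_{aj}$ is injective
for all $j$ in a set $J\not\ni a$ of size $d^2+1$. Fix $i\notin J\cup\{a\}$ and
put $g_j:=E_{ij}$. All the elements $f_j$, $g_j$, $j\in J$, commute.

Let $M'\supset M$ be the localization of $M$ at the $f_j$, and let
$f=\prod_{j\in J}f_j$. Then $M'$ is a weight module, and each of its weight
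spaces is an increasing union of spaces of the form $f^{-r}M^\nu$. Thus
$\deg M'\leq d$. Replacing $M$ by $M'$, we may assume that the $f_j$ are
bijective.

Fix a weight $\lambda$. The $d^2+1$ operators $z_j:=g_jf_j^{-1}$ all map
$M^\lambda$ to $M^{\lambda+\varepsilon_i-\varepsilon_a}$. Hence a nontrivial
linear combination $z=\sum_{l\in J}c_lz_l$ vanishes on $M^\lambda$. Choose $j$
with $c_j\neq0$, and let $k\in J\setminus\{j\}$. Since $z$ commutes with $f_j$
and $f_k$, it also vanishes on
$$f_kf_j^{-1}M^\lambda=M^{\lambda+\varepsilon_j-\varepsilon_k}
\supset E_{jk}M^\lambda .$$
Consequently $[z,E_{jk}]$ vanishes on $M^\lambda$. On the other hand,
$[f_l,E_{jk}]=\delta_{lj}f_k$ and $[g_l,E_{jk}]=\delta_{lj}g_k$, so
$$[z,E_{jk}]=c_j\bigl(g_kf_j^{-1}-g_jf_kf_j^{-2}\bigr)
=c_jf_kf_j^{-1}(z_k-z_j).$$
Thus all $z_k$, $k\in J$, coincide on $M^\lambda$. As $\lambda$ was arbitrary,
$g_jf_k=f_jg_k$ on $M$ for all $j,k\in J$. This is \eqref{eq-minors} for one
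quadruple of distinct indices, and (C) gives it for all such quadruples. For
$i=k$ or $j=l$ the relation \eqref{eq-minors} is trivial.
\end{proof}

Let $M$ be a simple bounded nonintegrable module of $\fo(\infty)$ or
$\fsp(\infty)$. The roots $\pm\varepsilon_a\pm\varepsilon_b$, $a\neq b$, form
one $W$-orbit. Twisting by an element of $G_n$ which normalizes $\fh$ preserves
boundedness and, by (C), the annihilator. So by Lemma \ref{lem-dich},
\emph{in statements about $\Ann M$ we may assume that some $E_{ab}$, $a\neq b$,
is injective}.

\begin{cor}\label{cor-osp}
\begin{itemize}
\item[(i)] Every simple bounded $\fo(\infty)$-module is integrable.
\item[(ii)] On a simple bounded nonintegrable $\fsp(\infty)$-module we have
$e(u,v)^2=e(u,u)e(v,v)$ whenever $(u,v)=0$.
\end{itemize}
\end{cor}

\begin{proof}
Let $M$ be a simple bounded module of either algebra, with $E_{ab}$ injective.
By Proposition \ref{prop-minors}, the element
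$$R(u,v,u',v')=e(u,u')e(v,v')-e(v,u')e(u,v')$$
kills $M$ for the quadruple $(v_1,v_2,v_{-3},v_{-4})$. By Witt's theorem, any
basis of a four-dimensional isotropic subspace $P\subset V$ is $G_n$-conjugate
to this quadruple for large $n$. By (C), the multilinear map
$R:P^4\to U/\Ann M$ vanishes on all bases of $P$, and hence identically. Given
$u,v$ with isotropic span, choose $P$ containing them and evaluate $R$ at
$(u,v,u,v)$. We obtain $e(u,u)e(v,v)=e(v,u)e(u,v)$ on $M$.

For $\fsp(\infty)$ this is (ii). For $\fo(\infty)$ the map $e$ is
skew-symmetric, so we get $E_{ab}^2=0$ on $M$, which contradicts injectivity.
\end{proof}

\section{Classification of the integrable modules}

\subsection{Two families of direct limits}
Let $\lambda\in\fh^*$ be integral. An extreme vector of weight $\lambda$ in
$L_{n+1}(\lambda)$ generates a copy of $L_n(\lambda)$ over $\fg_n$. This defines
a simple integrable weight module $L(\lambda)=\varinjlim L_n(\lambda)$. It is
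known, cf.\ \cite{N}, that
\begin{equation}\label{eq-L}
L(\lambda)\simeq L(\lambda')\iff\lambda'\in W\lambda .
\end{equation}
Indeed, for $w\in W_n$ a nonzero vector of weight $w\lambda$ in $L_n(\lambda)$
is extreme in every $L_{n'}(\lambda)$, $n'\geq n$, so
$L(\lambda)\simeq L(w\lambda)$ by (B). Conversely, if
$L(\lambda')\simeq L(\lambda)$, then for large $n$ the generator of
$L(\lambda')$ is an extreme vector of $L_n(\lambda)$. Hence
$\lambda'\in W_n\lambda$ by (A).

Besides $\C=L(0)$ and $V=L(\varepsilon_1)$, we need the following cases.
\begin{itemize}
\item For $\fsl(\infty)$ and a partition $\kappa$, possibly empty, put
$S^\kappa V=L(\kappa)$ and $S^\kappa V_*=L(-\kappa)$. The first module embeds
into $V^{\otimes|\kappa|}$ and the second is its twist by $\tau$. Hence both
have degree at most $|\kappa|!$.
\item For $\fsl(\infty)$ and $A\subset\Z_{>0}$, put
$\varepsilon_A=\sum_{i\in A}\varepsilon_i$. If $A$ is \emph{semi-infinite}, that
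is, infinite with infinite complement, put
$\Lambda_A^{\frac\infty2}V=L(\varepsilon_A)$. For other $A$, the module
$L(\varepsilon_A)$ is $S^\kappa V$ or $S^\kappa V_*$ with $\kappa=(1^k)$,
$k\geq0$.
\item For $\fo(\infty)$, the \emph{spinor modules} are the $L(\sigma)$ with
$\sigma_i=\pm\frac12$ for all $i$.
\end{itemize}
In the last two cases all weight vectors of $L_n(\lambda)$ are extreme, so
$L(\lambda)$ is multiplicity free with support $W\lambda$.

The second family is defined for $\fsl(\infty)$. Let $x_1,x_2,\dots$ be the
standard basis of $V$, and let $\mu$ be a sequence of nonnegative integers. Put
$$S_\mu^\infty V=\varinjlim S^{\mu_1+\dots+\mu_n}V_n,$$
where the $n$-th embedding is multiplication by $x_{n+1}^{\mu_{n+1}}$. Let
$S_\mu^\infty V_*$ be the twist of this module by $\tau$. Both modules are
simple, integrable and multiplicity free. If $\sum\mu_i=k<\infty$, they are
$S^kV$ and $S^kV_*$.

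\subsection{The classification}

\begin{thm}\label{thm-int}
Up to isomorphism, the simple bounded integrable $\fg$-modules are:
\begin{itemize}
\item[(i)] $\Lambda_A^{\frac\infty2}V$, $S_\mu^\infty V$, $S_\mu^\infty V_*$,
$S^\kappa V$, $S^\kappa V_*$ for $\fg=\fsl(\infty)$;
\item[(ii)] $\C$, $V$ and the spinor modules for $\fg=\fo(\infty)$;
\item[(iii)] $\C$ and $V$ for $\fg=\fsp(\infty)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $M$ be simple, bounded and integrable, and let $0\neq m\in M^\lambda$. We
pass to finite rank as in \cite[Section 4]{GP}. Since $M$ is simple, $M^\lambda$
is a simple $U^0$-module. The images of the algebras $U_n\cap U^0$ in the
finite-dimensional algebra $\operatorname{End}M^\lambda$ stabilize, so
$M^\lambda$ is simple over $U_n\cap U^0$ for large $n$. The finite-dimensional
$\fg_n$-module $M_n=U_nM^\lambda$ has $M^\lambda$ as an $\fh_n$-weight space, by
(A). In any direct sum decomposition of $M_n$, one summand must then contain
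$M^\lambda$ and so equal $M_n$. By complete reducibility, $M_n$ is simple for
large $n$.

We have $\deg M_n\leq\deg M$ by (A), so Proposition \ref{prop-fd} applies. The
list in (i) is stable under $\tau$. Twisting $M$ by $\tau$ if necessary, we may
thus assume that one of the following cases holds for all $n$ in an infinite set
$\mathcal N$.

\emph{Case 1: $M_n$ is trivial, an exterior power for $\fsl(n)$, or a spinor
module.} Then $m$ is extreme in $M_n$, so $M\simeq L(\lambda)$ by (B). For
$\fsl(\infty)$, all differences $\lambda_i-\lambda_j$ lie in $\{0,\pm1\}$, so
$\lambda=\varepsilon_A$ for some $A$. For the other algebras, either $\lambda=0$
or $M$ is a spinor module.

\emph{Case 2: $M_n\simeq L_n(\kappa)$ for a fixed partition $\kappa$, where
$\kappa=(1)$ unless $\fg=\fsl(\infty)$.} Fix $n\in\mathcal N$ with $n>|\kappa|$,
and a nonzero vector $y\in M_n$ of $\fh_n$-weight $\kappa$. By (A), $y$ is an
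$\fh$-weight vector. Let $\nu$ be its weight in $M_{n'}$, where
$n<n'\in\mathcal N$. We claim that $\nu=\kappa$. This is clear for
$\fo(\infty)$ and $\fsp(\infty)$, where $M_{n'}\simeq V_{n'}$. For
$\fsl(\infty)$, represent $\nu$ by nonnegative integers with sum $|\kappa|$.
Then $\nu_i=\kappa_i+c$ for $i\leq n$, with $c=\nu_n\geq0$, and comparing sums
gives $\nu=\kappa$. So $y$ is extreme in every such $M_{n'}$, and
$M\simeq L(\kappa)$ by (B).

\emph{Case 3: $\fg=\fsl(\infty)$ and $M_n$ is a symmetric power of $V_n$.} Then
$m$ corresponds to a monomial with exponents $\lambda_i+c_n\in\Z_{\geq0}$,
$i\leq n$. The element $E_{12}E_{21}$ acts on $m$ by
$(\lambda_1+c_n)(\lambda_2+c_n+1)$. This expression is strictly increasing in
$c_n$ as long as the exponents are nonnegative. Hence $c_n=c$ does not depend on
$n\in\mathcal N$. By (B), $M\simeq S_\mu^\infty V$ with $\mu_i=\lambda_i+c$.
\end{proof}

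\section{Classification of the nonintegrable modules}

\subsection{Modules over the Weyl algebra}\label{subsec-weyl}
In this subsection and the next, $\fg=\fsl(\infty)$ or $\fsp(\infty)$. We put
$\hat\fg=\fgl(\infty)$ in the first case and $\hat\fg=\fg$ in the second. The
construction below is that of \cite{BBL} and \cite{GP}; for weight modules over
the Weyl algebra itself see \cite{FGM}.

Let $\cD$ be the Weyl algebra with generators $x_i,\partial_i$, $i\in\Z_{>0}$,
and let $\theta_i=x_i\partial_i$. Give $x_i$ the weight $\varepsilon_i$ and
$\partial_i$ the weight $-\varepsilon_i$. The component of weight $\beta$ in
$\cD$ is $\xi_\beta\,\C[\theta_1,\theta_2,\dots]$, where
$$\xi_\beta=\prod_{\beta_i>0}x_i^{\beta_i}
\prod_{\beta_i<0}\partial_i^{-\beta_i}.$$
There is a homomorphism $\varphi:U(\hat\fg)\to\cD$. For $\fgl(\infty)$ it is
given by $\varphi(E_{ij})=x_i\partial_j$. For $\fsp(\infty)$ we identify $v_i$
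with $x_i$ and $v_{-i}$ with $\partial_i$, so that $(u,v)=[u,v]$, and we put
$\varphi(e(u,v))=\frac12(uv+vu)$. Thus $\varphi(E_{ii})$ equals $\theta_i$ and
$\theta_i+\frac12$ respectively. For $\beta\in Q$, the monomial $\xi_\beta$ is
the image of a product of root vectors.

For $a\in\C$, let $C(a)$ be $\Z_{\geq0}$ if $a\in\Z_{\geq0}$, let it be
$\Z_{<0}$ if $a\in\Z_{<0}$, and let it be $a+\Z$ otherwise. Given a sequence
$\mu$ of complex numbers, consider the symbols $x^\nu$ such that
$\nu_i\in C(\mu_i)$ for all $i$ and $\nu_i=\mu_i$ for almost all $i$. They form
a basis of a $\cD$-module with
$$x_i\cdot x^\nu=x^{\nu+\varepsilon_i},\qquad
\partial_i\cdot x^\nu=\nu_ix^{\nu-\varepsilon_i},$$
where symbols outside the basis are read as zero. Write $\nu\sim\mu$ if
$\nu-\mu\in Q$ and $\nu_i\in C(\mu_i)$ for all $i$. The $x^\nu$ with
$\nu\sim\mu$ span a $\hat\fg$-module, which we denote by $X_\fg(\mu)$.

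The vector $x^\nu$ has weight $\nu$ for $\fsl(\infty)$ and
$\nu+(\frac12,\frac12,\dots)$ for $\fsp(\infty)$. These weights are distinct,
and
\begin{equation}\label{eq-xi}
\xi_{\nu'-\nu}\cdot x^\nu\in\C^\times x^{\nu'}
\qquad\text{for all }\nu,\nu'\sim\mu .
\end{equation}
Hence $X_\fg(\mu)$ is a simple multiplicity-free $\fg$-module.

The operator $x_i$ is locally nilpotent if $\mu_i\in\Z_{<0}$, and $\partial_i$
is locally nilpotent if $\mu_i\in\Z_{\geq0}$. Otherwise these operators are
injective. A root vector acts as a product of two commuting generators, so it is
locally nilpotent exactly when one of the two is. It follows that
$X_{\fsp}(\mu)$ is never integrable, and that $X_{\fsl}(\mu)$ is integrable
exactly when $\mu$ or $\mu^\vee:=(-1-\mu_i)_{i>0}$ consists of nonnegative
integers.

\begin{lem}\label{lem-weyl}
Let $M$ be a simple weight $\hat\fg$-module killed by $\ker\varphi$. Let $\mu_i$
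be the eigenvalue of $\theta_i$ on a nonzero weight vector $m\in M$. Then
$M\simeq X_\fg(\mu)$.
\end{lem}

\begin{proof}
The image under $\varphi$ of an element of weight zero is a polynomial in the
$\theta_i$, so it acts on $m$ and on $x^\mu$ by the same scalar. Therefore the
submodule of $M\oplus X_\fg(\mu)$ generated by $(m,x^\mu)$ contains neither
$(m,0)$ nor $(0,x^\mu)$. As both summands are simple, this submodule is the
graph of an isomorphism.
\end{proof}

If $\mu$ consists of nonnegative integers, then
\begin{equation}\label{eq-sym}
S_\mu^\infty V\simeq X_{\fsl}(\mu),\qquad
S_\mu^\infty V_*\simeq X_{\fsl}(\mu^\vee).
\end{equation}
The first isomorphism is clear. The second follows from Lemma \ref{lem-weyl},
since the automorphism $x_i\mapsto\partial_i$, $\partial_i\mapsto-x_i$ of $\cD$
induces $\tau$ on $\fsl(\infty)$ and sends $\theta_i$ to $-1-\theta_i$.

\subsection{From the minors to the Weyl algebra}

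\begin{thm}\label{thm-nonint}
Let $\fg=\fsl(\infty)$ or $\fsp(\infty)$. If a simple bounded $\fg$-module $M$
is not integrable, then $M\simeq X_\fg(\mu)$ for some $\mu$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-weyl}, it suffices to make $M$ a weight $\hat\fg$-module which
is killed by $\ker\varphi$. Both $\ker\varphi$ and the annihilator of $M$ are
stable under finite permutations of the indices, by (C). So it is enough to
consider the elements of $\ker\varphi$ which do not involve two fixed indices
$a,b$.

If $t$ is an injective operator on $M$, put
$M_t=\C[t^{\pm1/2}]\otimes_{\C[t]}M$. This space contains $M$, and every
operator on $M$ which commutes with $t$ extends $\C[t^{\pm1/2}]$-linearly to it.
For a suitable $t$ we will define an action on $M_t$ of the Weyl algebra with
generators $x_i,\partial_i$, $i\neq a,b$, such that the elements of $\hat\fg$
not involving $a,b$ act through $\varphi$. This will complete the proof.

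\smallskip
\emph{The case $\fg=\fsp(\infty)$.} As explained before Corollary
\ref{cor-osp}, we may assume that $E_{ab}$ is injective. Put $t=e(v_a,v_a)$.
Corollary \ref{cor-osp} gives $E_{ab}^2=e(v_{-b},v_{-b})\,t$, so $t$ is
injective. Let $u,v$ lie in the span of the $v_{\pm i}$, $i\neq a,b$. Then
$e(v_a,u)$ and $e(u,v)$ commute with $t$, and
$$[e(v_a,u),e(v_a,v)]=(u,v)\,t,\qquad e(v_a,u)^2=t\,e(u,u).$$
The first relation holds in $\fg$, and the second holds on $M$ by Corollary
\ref{cor-osp}. Thus $u\mapsto t^{-1/2}e(v_a,u)$ defines an action of the Weyl
algebra on $M_t$, and $e(u,u)$ acts as $u^2=\varphi(e(u,u))$. By polarization,
$e(u,v)$ acts as $\varphi(e(u,v))$.

\smallskip
\emph{The case $\fg=\fsl(\infty)$.} By Lemma \ref{lem-dich}, some $t=E_{ab}$ is
injective. Choose a weight of maximal multiplicity and a sequence $\lambda$
representing it. Extend $M$ to $\fgl(\infty)$ by letting $E_{ii}$ act on
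$M^{\lambda+\beta}$, $\beta\in Q$, as $\lambda_i+\beta_i$. We are free to add
the same constant to all $E_{ii}$, and the point is to choose this constant
correctly.

The relations \eqref{eq-minors} hold on $M$. For $p\neq q$ define an operator on
$M$ by
$$Z_{pq}=E_{pq}E_{ii}-E_{iq}E_{pi},\qquad i\neq p,q .$$
It does not depend on $i$. Indeed, the difference between the expressions for
$i$ and for $j\neq i$ is $[E_{ij},E_{pq}E_{ji}-E_{jq}E_{pi}]$, which vanishes by
\eqref{eq-minors}. From now on we take $i$ different from all other indices in
sight. If $\{p,r\}\cap\{q,s\}=\emptyset$, then two applications of
\eqref{eq-minors} give
$E_{rs}E_{iq}E_{pi}=E_{is}E_{rq}E_{pi}=E_{pq}E_{is}E_{ri}$. Hence
\begin{equation}\label{eq-Z}
E_{rs}Z_{pq}=E_{pq}Z_{rs}.
\end{equation}

Adding $c$ to all $E_{ii}$ replaces $Z_{ab}$ by $Z_{ab}+ct$. Both $Z_{ab}$ and
$t$ map $M^\lambda$ to $M^{\lambda+\varepsilon_a-\varepsilon_b}$, and $t$ does
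so bijectively because $\dim M^\lambda$ is maximal. Taking for $-c$ an
eigenvalue of $t^{-1}Z_{ab}$ on $M^\lambda$, we may assume that
$K=\ker Z_{ab}\subset M$ is nonzero.

For $p,q\neq a,b$, relation \eqref{eq-Z} gives $tZ_{pb}=E_{pb}Z_{ab}$ and
$tZ_{aq}=E_{aq}Z_{ab}$. Since $t$ is injective, $Z_{pb}$ and $Z_{aq}$ vanish on
$K$. Now for all $p\neq q$ with $(p,q)\neq(b,a)$ we have
$$[E_{pq},Z_{ab}]=\delta_{qa}Z_{pb}-\delta_{pb}Z_{aq},$$
and therefore $E_{pq}K\subset K$. These $E_{pq}$ generate $\fsl(\infty)$, so
$K=M$. Together with \eqref{eq-minors}, the equality $Z_{ab}=0$ says that
$$tE_{ij}=E_{ib}E_{aj}\qquad\text{for all }i,j\neq a,b .$$
The operators $E_{ij}$, $E_{ib}$, $E_{aj}$ commute with $t$. Moreover,
$[E_{aj},E_{ib}]=\delta_{ij}t$ and $[E_{ib},E_{jb}]=[E_{ai},E_{aj}]=0$. Thus
$x_i\mapsto t^{-1/2}E_{ib}$, $\partial_j\mapsto t^{-1/2}E_{aj}$ defines an
action of the Weyl algebra on $M_t$, and $E_{ij}$ acts as
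$x_i\partial_j=\varphi(E_{ij})$.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Grantcharov--Penkov]\label{thm-main}
Up to isomorphism, the simple bounded weight modules are the following:
\begin{itemize}
\item for $\fsl(\infty)$, the modules $X_{\fsl}(\mu)$,
$\Lambda_A^{\frac\infty2}V$, $S^\kappa V$, $S^\kappa V_*$;
\item for $\fo(\infty)$, the spinor modules, $V$ and $\C$;
\item for $\fsp(\infty)$, the modules $X_{\fsp}(\mu)$, $V$ and $\C$.
\end{itemize}
The isomorphisms among these modules are exactly the following.
\begin{itemize}
\item[(i)] $L(\lambda)\simeq L(\lambda')$ for $\lambda'\in W\lambda$.
\item[(ii)] $X_\fg(\mu)\simeq X_\fg(\mu')$ for $\mu\sim\mu'$, and
$X_{\fsl}(0,0,\dots)\simeq X_{\fsl}(-1,-1,\dots)$.
\item[(iii)] $X_{\fsl}(\mu)\simeq S^kV$ and $X_{\fsl}(\mu^\vee)\simeq S^kV_*$
when $\mu$ consists of nonnegative integers with finite sum $k$.
\end{itemize}
\end{thm}

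\begin{proof}
The list follows from Theorems \ref{thm-int} and \ref{thm-nonint}, Corollary
\ref{cor-osp}(i) and \eqref{eq-sym}. The stated isomorphisms hold by
\eqref{eq-L}, \eqref{eq-sym} and the definitions, and \eqref{eq-L} shows that
there are no others among the modules $L(\lambda)$.

Let $X_\fg(\mu)\simeq X_\fg(\mu')$. For $\fsp(\infty)$, a comparison of supports
gives $\mu\sim\mu'$. For $\fsl(\infty)$, it shows that after replacing $\mu'$ by
an equivalent sequence we have $\mu'=\mu+(c,c,\dots)$, so that the two actions
of each $E_{ii}$ differ by $c$. Let $c\neq0$. The elements
$E_{pq}E_{ii}-E_{iq}E_{pi}$, with $p,q,i$ distinct, lie in $\ker\varphi$ and so
kill both modules. Subtracting, we find that every $E_{pq}$, $p\neq q$, acts by
zero. Thus the module is trivial, and $\mu$, $\mu'$ are constant sequences.
Since $E_{12}E_{21}x^\mu=\mu_1(\mu_2+1)x^\mu$, and likewise for $\mu'$, the two
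constants are $0$ and $-1$.

Finally, let $X_\fg(\mu)\simeq L(\lambda)$ for one of the listed $\lambda$. This
module is integrable, so $\fg=\fsl(\infty)$ and one of $\mu$, $\mu^\vee$
consists of nonnegative integers. Their sum is finite, because the eigenvalues
of $E_{11}-E_{22}$ on $L(\lambda)$ are bounded. This is case (iii).
\end{proof}

\section{Annihilators}

Annihilators are taken in $U=U(\fg)$. For $\fsl(\infty)$ we borrow from
\cite{PP} only the notation: $I(r,s,\kappa,\kappa')$ is the annihilator of
$(S^\bullet V)^{\otimes r}\otimes(\Lambda^\bullet V)^{\otimes s}\otimes
S^\kappa V\otimes S^{\kappa'}V_*$. For $\fsp(\infty)$, let $I_{\rm sw}$ be the
annihilator of the Shale--Weil module $X_{\fsp}(0,0,\dots)$.

\subsection{The modules $X_\fg(\mu)$}

\begin{thm}\label{thm-ann-X}
Let $M=X_\fg(\mu)$, and for $\fg=\fsl(\infty)$ assume that $M$ is not isomorphic
to any $S^kV$ or $S^kV_*$, $k\geq0$. Then $\Ann M=U\cap\ker\varphi$. This ideal
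is $I(1,0,\emptyset,\emptyset)$ for $\fsl(\infty)$ and $I_{\rm sw}$ for
$\fsp(\infty)$.
\end{thm}

\begin{proof}
Clearly $U\cap\ker\varphi\subset\Ann M$. The ideal $\Ann M$ is $Q$-graded, so
let $u\in U^\beta$ kill $M$. For large $n$ we have $\beta\in Q_n$ and
$\varphi(u)=\xi_\beta\,p(\theta_1,\dots,\theta_n)$ with a polynomial $p$. Put
$$\Omega=\{(\nu_1,\dots,\nu_n)\mid\nu\sim\mu\}\ \subset\
\Pi=C(\mu_1)\times\dots\times C(\mu_n).$$
By \eqref{eq-xi}, $p(\omega)=0$ whenever $\omega$ and $\omega+\beta$ lie in
$\Omega$. To conclude that $p=0$, it suffices to find in $\Omega$ cubes
$\omega+\{0,\dots,r\}^n$ with $r$ arbitrarily large.

If $\fg=\fsp(\infty)$, or if $\mu$ or $\mu^\vee$ consists of nonnegative
integers with infinite sum, then $\Omega=\Pi$: the condition $\nu-\mu\in Q$ can
always be met by changing coordinates beyond the $n$-th. In the remaining case
$M$ is a nonintegrable $\fsl(\infty)$-module. For large $n$, some factor of
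$\Pi$ is then unbounded below and some factor is unbounded above, where a full
coset $a+\Z$ counts as both. If $C(\mu_{n+1})$ is unbounded above, $\Omega$
contains all points of $\Pi$ with $\sum_{i\leq n}(\nu_i-\mu_i)\leq0$. Otherwise
it contains all points of $\Pi$ with $\sum_{i\leq n}(\nu_i-\mu_i)\geq0$. Both
sets contain arbitrarily large cubes.

The last assertion for $\fsl(\infty)$ holds because
$S^\bullet V=\C[x_1,x_2,\dots]$ is a faithful $\cD$-module. For $\fsp(\infty)$
it is the case $\mu=0$ of the first assertion.
\end{proof}

\subsection{The remaining modules}

\begin{thm}
\begin{itemize}
\item[(i)] For $\fsl(\infty)$ we have
$\Ann\Lambda_A^{\frac\infty2}V=I(0,1,\emptyset,\emptyset)$,
$\Ann S^\kappa V=I(0,0,\kappa,\emptyset)$ and
$\Ann S^\kappa V_*=I(0,0,\emptyset,\kappa)$.
\item[(ii)] For $\fo(\infty)$ and either Cartan subalgebra, the annihilator of
every spinor module is the kernel of the standard homomorphism from $U$ to the
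Clifford algebra of $V$. It is nonzero and differs from $\Ann V$.
\item[(iii)] For $\fsp(\infty)$ we have $\Ann V\neq I_{\rm sw}$.
\end{itemize}
\end{thm}

\begin{proof}
As in \cite{GP}, we restrict to $\fg_n$, over which these modules are
semisimple.

(i) The restrictions to $\fh_n$ of the weights in $W\varepsilon_A$ are exactly
the tuples in $\{0,1\}^n$. So the simple $\fg_n$-constituents of
$\Lambda_A^{\frac\infty2}V$ are all the exterior powers of $V_n$. The same is
true for $\Lambda^\bullet V$, hence the two annihilators agree in every $U_n$.
The other two equalities hold by definition.

(ii) In the same way, the $\fg_n$-constituents of $L(\sigma)$ are all the spinor
modules of $\fg_n$. The even part of the Clifford algebra of $V_n$ acts
faithfully on their direct sum, which proves the first claim. The element
$E_{11}^2-\frac14$ kills $L(\sigma)$ but not $V$.

(iii) The element $e(v_1,v_1)^2$ kills $V$, while its image under $\varphi$ is
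$x_1^4\neq0$.
\end{proof}

\subsection{A remark on parameters}
Our $S_\mu^\infty V$ is the module $S_A^\infty V$ of \cite{GP} for the sequence
$a_n=\mu_1+\dots+\mu_n$. This sequence must be allowed to increase weakly, as in
\cite[Proposition 4.5]{GP}. For such modules, $\mu\sim\mu'$ means that
$a_n=a_n'$ for large $n$. By \eqref{eq-L}, we have
$\Lambda_A^{\frac\infty2}V\simeq\Lambda_B^{\frac\infty2}V$ exactly when
$A\setminus B$ and $B\setminus A$ are finite and have the same size. The
equality of sizes should be added to the definition of $A\approx B$ in the
preprint version of \cite{GP}.

\end{document}
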